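\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathcal{C}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}

\title{Toric surfaces over an arbitrary field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Xie's theorem that a smooth projective toric surface over any field has, over its splitting field, a Galois stable full exceptional collection of line bundles, and hence a permutation basis of $K_0$. One computation with two adjacent $(-1)$-curves takes the place of the case analysis over the finite subgroups of $\GL(2,\Z)$, and the Manin--Iskovskikh classification is not used. The same computation yields the list of minimal toric surfaces.
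\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be any field, $k^s$ a separable closure and $\Gamma=\Gal(k^s/k)$. Two $k$-varieties are \textit{forms} of each other if they become isomorphic over $k^s$. A \textit{toric variety} over $k$ is a normal geometrically irreducible variety $X$ on which a $k$-torus $T$ acts with an open orbit that is a $T$-torsor. The torus need not be split and the torsor need not be trivial. Over a splitting field of $T$ the variety is given by a fan, and the Galois group permutes the rays.

Minimal geometrically rational surfaces were classified by Manin \cite{man} and Iskovskikh \cite{isk}. Xie worked out the toric case in terms of fans \cite[Theorem 1]{xie}:

\begin{theorem}[Theorem \ref{ms}]\label{A}
The minimal smooth projective toric surfaces over $k$ are exactly: (i) the $\P^1$-bundles over smooth conics, other than the forms of the Hirzebruch surface $F_1$; (ii) the Severi--Brauer surfaces; (iii) the involution surfaces; (iv) the del Pezzo surfaces of degree $6$ and Picard rank $1$.
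\end{theorem}

The purpose of this list was to treat a question of Merkurjev and Panin \cite{mp}. A \textit{permutation basis} of a module over a group is a $\Z$-basis that the group permutes.

\begin{ques}\label{q}
Does the $\Gamma$-module $K_0(X_{k^s})$ have a permutation basis for every smooth projective toric variety $X$ over $k$?
\end{ques}

The main result of \cite{xie} (Theorems 3 and 4 there) is a positive answer for surfaces, in the following strong form.

\begin{theorem}[Theorem \ref{main}]\label{B}
Let $X$ be a smooth projective toric surface over $k$, split by a finite Galois extension $l/k$ with group $G$, and let $\pi\colon X_l\to X$ be the projection. Then $K_0(X_l)$ has a permutation $G$-basis of line bundles whose $G$-orbits are exceptional blocks and, in a suitable order $P_1,\dots,P_t$, form a full exceptional collection of $D^b(X_l)$. For any $S_i\in P_i$, the sequence $(\pi_*S_1,\dots,\pi_*S_t)$ is a full exceptional collection of $D^b(X)$.
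\end{theorem}

The proof in \cite{xie} goes through the $13$ conjugacy classes of finite subgroups of $\GL(2,\Z)$ and finds the minimal surfaces for each. It then treats $K_0$ and $D^b$ separately, quoting \cite{blunk} and \cite{ab} in degree $6$. Ballard, Duncan and McFaddin \cite[\S4]{bdm} obtain full exceptional collections of sheaves on toric surfaces by starting from the Manin--Iskovskikh classification. The decompositions of Elagin, Schneider and Shinder \cite{ess}, for all surfaces over a perfect field, rest on the equivariant minimal model program. In higher dimensions, a recent preprint of Wuebben \cite{wue} answers Question \ref{q} for toric Fano varieties by mirror symmetry.

As in \cite{xie} and \cite{bdm}, we contract curves, apply Orlov's blow-up formula and descend. The difficulty in this plan is to find a \emph{symmetric} set of curves to contract, and this is where the classifications were needed. Our contribution is a direct argument, Proposition \ref{key}. An orbit of $(-1)$-curves can be contracted unless two of its members are adjacent. Such a pair occupies half of the fan, and a single determinant shows that the other half contains a contractible curve. From the geometry of surfaces this uses only the textbook fact that a smooth complete fan with at least five rays has a $(-1)$-curve.

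The other steps are also short. The degree $6$ case follows from the blow-up lemma that the induction needs anyway, fullness descends by a direct summand argument, and $K_0$ needs no separate computation. The proof of Theorem \ref{B} does not use Theorem \ref{A}.

For completeness we also reprove the remaining theorem in the introduction of \cite{xie}. By Theorem \ref{B}, it applies to all smooth projective toric surfaces.

\begin{theorem}[Theorem \ref{motive}]\label{Cthm}
Let $X$ be a smooth projective toric variety of any dimension, with $l$, $G$, $\pi$ as above. Suppose that $K_0(X_l)$ has a permutation $G$-basis of line bundles, with orbit representatives $S_1,\dots,S_t$. Then $\bigoplus_i\pi_*S_i$ defines an isomorphism $X\to\prod_i\End(\pi_*S_i)$ in the motivic category $\C$ of \cite{mp}.
\end{theorem}

\subsection{Organization}
Section \ref{ts} recalls the fan of a toric surface. Section \ref{mts} proves Proposition \ref{key} and deduces Theorem \ref{A}. Section \ref{dcat} deduces Theorem \ref{B}, and can be read directly after Proposition \ref{key}. Section \ref{sa}, which is independent of the others, proves Theorem \ref{Cthm}.

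\subsection{Notation}
The letters $X$, $l$, $G$, $\pi$ keep the meaning above. The letter $Y$ denotes a split smooth projective toric surface over some field, $\Sigma$ its fan, and $\Aut_\Sigma$ the group of lattice automorphisms preserving $\Sigma$. This group acts on $Y$. Severi--Brauer surfaces, involution surfaces and del Pezzo surfaces of degree $6$ are the forms of $\P^2$, of $\P^1\times\P^1$ and of the blow-up of $\P^2$ in the three coordinate points, respectively.

\section{Toric Surfaces}\label{ts}
We refer to \cite[\S2.5]{ful} for split surfaces. Let $v_i\in\Z^2$, $i\in\Z/n$, be the primitive generators of the rays of $\Sigma$ in counterclockwise order. The corresponding \textit{boundary curves} $D_i$ form a cycle and generate $\Pic(Y)$, and
\begin{equation}\label{rec}
\det(v_i,v_{i+1})=1,\qquad v_{i-1}+v_{i+1}=b_iv_i,\qquad\text{where } b_i=-D_i^2.
\end{equation}
If $n=3$, then $Y=\P^2$. If $n=4$, then $Y=F_a$ for some $a\geqslant0$, with $(b_1,\dots,b_4)=(0,a,0,-a)$ after renumbering. If $n\geqslant5$, then $b_i=1$ for some $i$. Removing pairwise non-adjacent rays with $b_i=1$ gives the fan of a smooth projective toric surface, of which $Y$ is the blow-up in distinct torus fixed points.

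Adding two consecutive relations in \eqref{rec} gives
\begin{equation}\label{pair}
b_i=b_{i+1}=1\quad\Longrightarrow\quad v_{i-1}+v_{i+2}=0.
\end{equation}
If all $b_i$ equal $1$, the rays are $v_1,\ v_2,\ v_2-v_1,\ -v_1,\ -v_2,\ v_1-v_2$. Then $Y$ is the blow-up of $\P^2$ in the three coordinate points, and we call it the \textit{hexagon surface}.

Now let $Y=X_l$. The group $G$ preserves the open orbit, so it permutes the $D_i$, and it preserves their intersection numbers. Thus each $g\in G$ gives a symmetry $w$ of the cycle $\Z/n$ with $b_{w(i)}=b_i$. By \eqref{rec}, the lattice automorphism taking $v_1,v_2$ to $v_{w(1)},v_{w(2)}$ takes every $v_i$ to $v_{w(i)}$. Hence \emph{$G$ acts on the set of boundary curves and on $\Pic(X_l)$ through $\Aut_\Sigma$}, whether or not $X$ has a rational point.

\section{Minimal Toric Surfaces}\label{mts}
\begin{prop}\label{key}
If $n\geqslant5$ and $Y$ is not the hexagon surface, then some $\Aut_\Sigma$-orbit of boundary curves consists of pairwise disjoint $(-1)$-curves.
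\end{prop}
\begin{proof}
Suppose not. Then every $D_i$ with $b_i=1$ has a neighbor in its own orbit. Some but not all of the $b_i$ equal $1$, so we may assume $b_1=1$ and $b:=b_0\neq1$. Some element of $\Aut_\Sigma$ then takes $D_1$ to $D_2$. It takes $D_0$ to a neighbor of $D_2$ that is not a $(-1)$-curve, hence to $D_3$. So $(b_0,b_1,b_2,b_3)=(b,1,1,b)$. In the basis $v_1,v_2$, the relations \eqref{rec} give
\[
v_3=(-1,1),\qquad v_4=(-b,\,b-1),\qquad v_{n-1}=(b-1,\,-b),\qquad v_n=v_0=(1,-1).
\]
Therefore $\det(v_4,v_{n-1})=2b-1$. This is neither $0$ nor $1$, so $n$ is neither $5$ nor $6$, and $n\geqslant7$.

For $v_j=(x,y)$ put $h_j=-x-y$. Then $h_3=h_n=0$ and $h_j>0$ for $3<j<n$. Let $j$ be the first index in this range at which $h_j$ is largest. Since $b_jh_j=h_{j-1}+h_{j+1}$ lies strictly between $0$ and $2h_j$, we have $b_j=1$. So $D_j$ has a neighbor that is a $(-1)$-curve, and this neighbor is not $D_3$ or $D_n$ because $b\neq1$. Thus $b_i=b_{i+1}=1$ for some $i$ with $4\leqslant i\leqslant n-2$. By \eqref{pair}, $h_{i-1}+h_{i+2}=0$. This forces $i-1=3$ and $i+2=n$, so $n=6$, a contradiction.
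\end{proof}

A smooth projective surface over $k$ is \textit{minimal} if every birational $k$-morphism from it to a smooth surface is an isomorphism.

\begin{thm}\label{ms}
A surface $X$ over $k$ is a minimal smooth projective toric surface if and only if it is of one of the types (i)--(iv) in Theorem \ref{A}.
\end{thm}
\begin{proof}
Let $X$ be toric and minimal. Then $X_l$ has no nonempty $G$-stable set of pairwise disjoint boundary $(-1)$-curves. Otherwise the semilinear action of $G$ would pass to the contracted surface, which is projective, and the contraction would descend to $k$. By Proposition \ref{key}, $X_l$ is $\P^2$, or $F_a$ with $a\neq1$, or the hexagon surface. The cases $\P^2$ and $F_0$ give (ii) and (iii).

If $X_l=F_a$ with $a\geqslant2$, then $G$ preserves the ruling and the negative section. They descend to a morphism $\varphi$ from $X$ to a smooth conic and a section $D$ of $\varphi$. Then $X\cong\P(\varphi_*\O(D))$, as one checks over $l$. This is (i).

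If $X_l$ is the hexagon surface, then every $D_i$ has a neighbor in its $G$-orbit. We claim that $G$ is transitive on $\Z/6$. This is clear if some element acts by $j\mapsto j\pm1$. Otherwise an element taking a curve to a neighbor is a reflection. After renumbering, the image of $G$ contains $j\mapsto3-j$, and also one of the reflections $j\mapsto5-j$, $j\mapsto7-j$ that take $3$ to a neighbor. Their product is $j\mapsto j\pm2$, and the reflections change parity, so the claim follows. Hence $(\Pic(X_l)\otimes\Q)^G$ is spanned by $\sum D_i$, which gives (iv).

Conversely, let $X$ be of one of the types (i)--(iv). Then $X_{k^s}$ is $\P^2$, or $F_a$ with $a\neq1$, or the hexagon surface. Over $\bar k$, the surfaces $\P^2$ and $F_a$ with $a\neq1$ contain no $(-1)$-curve. In case (iv) no curve can be contracted over $k$, since the Picard rank is $1$. So $X$ is minimal.

That $X$ is toric follows from a standard argument (compare \cite{dun}). The group scheme $\Aut(X)$ is smooth and affine, because this holds for split smooth projective toric varieties \cite{dem}. It therefore contains a $k$-torus $T$ that is maximal over $\bar k$ \cite[Theorem 18.2]{bor}. The standard torus of $X_{\bar k}$ is its own centralizer, so it is maximal and conjugate to $T_{\bar k}$. Thus $T_{\bar k}$ has an open orbit that is a torsor. This orbit is unique, so it is defined over $k$.
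\end{proof}

\section{Derived Categories and \texorpdfstring{$K_0$}{K0} of Toric Surfaces}\label{dcat}
We use the terminology of \cite{xie}. An object $V$ is \textit{exceptional} if $\End(V)$ is a finite dimensional simple algebra and $\Ext^r(V,V)=0$ for $r\neq0$. An \textit{exceptional collection} is a sequence of exceptional objects with $\Ext^*(V_i,V_j)=0$ for $i>j$. It is a \textit{block} if this vanishing holds for all $i\neq j$. It is \textit{full} if it generates $D^b$ as a thick subcategory. Every line bundle on $Y$ is exceptional, because $H^*(Y,\O)$ is the ground field.

We use three standard facts, valid over any field.
\begin{enumerate}
\item[(a)] The collections $(\O,\O(1),\O(2))$ on $\P^2$ and $(\O,\O(D_1),\O(D_2),\O(D_1+D_2))$ on $F_a$ are full exceptional. Here $D_1$ is a fiber and $D_2$ a section. This is the projective bundle formula \cite[\S2]{orl}.
\item[(b)] Let $f\colon Y\to Z$ be the blow-up of distinct rational points on a smooth projective surface, with exceptional curves $E_1,\dots,E_r$. The sheaves $\O_{E_i}(-1)$, followed by the pullback of a full exceptional collection of line bundles on $Z$, form a full exceptional collection \cite[Theorem 4.3]{orl}.
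\item[(c)] If $(L_1,\dots,L_m)$ is a full exceptional collection of line bundles on $Y$, then so is $(L_m\otimes\omega_Y,L_1,\dots,L_{m-1})$. Indeed, an exceptional line bundle generates an admissible subcategory \cite[Theorem 3.2]{bon}, and $L_m^\perp={}^\perp(L_m\otimes\omega_Y)$ by Serre duality.
\end{enumerate}

The following form of (b) is well known; see \cite{hp} and \cite[\S8]{xie}.

\begin{lem}\label{blowup}
In the situation of (b), let $(\O,L_1,\dots,L_m)$ be a full exceptional collection of line bundles on $Z$. Then
\[
(\O,\ \O(E_1),\dots,\O(E_r),\ f^*L_1,\dots,f^*L_m)
\]
is a full exceptional collection on $Y$, in which the $\O(E_i)$ form a block.
\end{lem}
\begin{proof}
By (b) and the sequences $0\to\O\to\O(E_i)\to\O_{E_i}(-1)\to0$, these bundles generate $D^b(Y)$ and $\Ext^*(f^*L_j,\O(E_i))=0$. Let $M$ be $\O$ or $\O(E_j)$ with $j\neq i$. The same sequences show that $H^*(Y,M)$ is spanned by the canonical section, which trivializes $M|_{E_i}$. So $H^*(Y,M)\to H^*(E_i,M|_{E_i})$ is bijective, and $\Ext^*(\O(E_i),M)=H^*(Y,M(-E_i))=0$.
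\end{proof}

\begin{prop}\label{split}
Every $Y$ has a full exceptional collection of line bundles that is a sequence of $\Aut_\Sigma$-stable blocks, the first of which is $\{\O\}$.
\end{prop}
\begin{proof}
We use induction on $n$. For $n\leqslant4$ take the collections in (a). On $\P^2$, and on $F_a$ with $a>0$, the group $\Aut_\Sigma$ fixes each member. On $F_0$ it can also exchange $\O(1,0)$ and $\O(0,1)$, and these form a block.

Let $Y$ be the hexagon surface. We write line bundles as divisor classes, with $H$ the pullback of a line and $E=E_1+E_2+E_3$, so that $K_Y=E-3H$. Lemma \ref{blowup} gives the full exceptional collection $(0,\{E_i\},H,2H)$, and (c) turns it into $(E-H,0,\{E_i\},H)$. Dualizing, which reverses the order, and twisting by $H$, we get the full exceptional collection
\begin{equation}\label{hex}
\bigl(0,\ \{H-E_1,\,H-E_2,\,H-E_3\},\ \{H,\,2H-E\}\bigr).
\end{equation}
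The boundary cycle is
\[
E_1,\quad H-E_1-E_2,\quad E_2,\quad H-E_2-E_3,\quad E_3,\quad H-E_3-E_1.
\]
So the two sets in \eqref{hex} consist of the sums of two, respectively three, consecutive boundary curves, and both are $\Aut_\Sigma$-stable. The first is a block because $\{E_i\}$ is one. The second is a block because the rotation of the hexagon exchanges its two members.

In all other cases, Proposition \ref{key} gives an orbit $\{E_1,\dots,E_r\}$ of disjoint boundary $(-1)$-curves. Let $f\colon Y\to Z$ contract it. The group $\Aut_\Sigma$ preserves the fan of $Z$, and $f$ is equivariant. Apply Lemma \ref{blowup} to the collection on $Z$ given by induction.
\end{proof}

The three-block collection in degree $6$ is due to Karpov and Nogin \cite[\S4]{kn}. Elagin \cite[\S3.3]{ela} obtains invariant collections on del Pezzo surfaces of degree at least $5$ by mutating Orlov's collection; above, the single move (c) suffices. The descent in the next proof is a special case of \cite[Theorem 1.3]{bdm}, and we give a direct argument.

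\begin{thm}\label{main}
Let $X$ be a smooth projective toric surface over $k$. Then $D^b(X_l)$ has a full exceptional collection of line bundles $P=(P_1,\dots,P_t)$ in which each $P_i$ is a block and a $G$-orbit. The classes of its members form a permutation $G$-basis of $K_0(X_l)$. For any $S_i\in P_i$, the sequence $(\pi_*S_1,\dots,\pi_*S_t)$ is a full exceptional collection of $D^b(X)$.
\end{thm}
\begin{proof}
Apply Proposition \ref{split} to $X_l$. The blocks are $G$-stable by \S\ref{ts}. The order inside a block is immaterial, so we may divide each block into its $G$-orbits; this gives $P$. The resulting semiorthogonal decomposition of $D^b(X_l)$ into copies of $D^b(l)$ shows that $P$ is a basis of $K_0(X_l)$, and $G$ permutes it.

Since $l/k$ is Galois, $\pi^*\pi_*S_i\cong\bigoplus_{g\in G}g^*S_i$. By flat base change,
\[
\Ext^r(\pi_*S_i,\pi_*S_j)\otimes_kl\cong\bigoplus_{g,g'\in G}\Ext^r(g^*S_i,g'^*S_j).
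\]
This vanishes if $i>j$, and also if $i=j$ and $r\neq0$. Moreover, $\End(\pi_*S_i)\otimes_kl$ is a product of matrix algebras indexed by $P_i$, and $G$ permutes the factors transitively. It has no $G$-stable two-sided ideal other than $0$ and itself, so $\End(\pi_*S_i)$ is simple. Hence the $\pi_*S_i$ form an exceptional collection.

Finally, let $V\in D^b(X)$. The object $\pi^*V$ lies in the thick subcategory generated by the $g^*S_i$, and $\pi_*g^*S_i\cong\pi_*S_i$. So the thick subcategory generated by the $\pi_*S_i$ contains $\pi_*\pi^*V\cong V^{\oplus[l:k]}$, and therefore contains $V$.
\end{proof}

Proposition \ref{split} applies equally to $X_{k^s}$ with its $\Gamma$-action, which answers Question \ref{q} for surfaces.

\section{Separable Algebras for Toric Varieties}\label{sa}
The objects of $\C$ are pairs $(X,A)$ of a smooth projective variety and a finite separable algebra over $k$, and
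\[
\Hom_\C((X,A),(X',A'))=K_0(X\times X',A^{\op}\otimes_kA').
\]
One writes $X$ for $(X,k)$ and $A$ for $(\Spec k,A)$. Exchanging the two factors gives an anti-automorphism $u\mapsto u^{\op}$ of $\C$, which takes $(X,A)$ to $(X,A^{\op})$. Like \cite{xie}, we use the theorem of Merkurjev and Panin that every smooth projective toric variety is a retract of a separable algebra in $\C$ \cite[Theorem 7.6]{mp}. We also use that $K_0$ of a split smooth projective toric variety is unchanged by field extension, as it has a presentation depending only on the fan \cite[\S6]{vv}.

\begin{lem}\label{ch}
Let $M,N$ be retracts of separable algebras in $\C$, and put $\Lambda(M)=K_0(M_{k^s})$. Then $\Hom(M_{k^s},N_{k^s})=\Hom_\Z(\Lambda(M),\Lambda(N))$. An endomorphism $e$ of $M$ is invertible if $\Lambda(e)$ is.
\end{lem}
\begin{proof}
Over $k^s$, a separable algebra is isomorphic in the motivic category to a finite direct sum of copies of the point, whose endomorphism ring is $\Z$. This gives the first assertion for algebras, hence for their retracts, and shows that $\Lambda(M)$ is free of finite rank.

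The group $K_0$ of a separable algebra injects under field extension. So $\End(M)\to\End(M_{k^s})$ is injective for algebras, hence for their retracts. By Cayley--Hamilton, $e$ is therefore annihilated by the characteristic polynomial of $\Lambda(e)$. This polynomial has integer coefficients and constant term $\pm1$, so $e$ is invertible.
\end{proof}

\begin{thm}\label{motive}
Let $X$ be a smooth projective toric variety such that $K_0(X_l)$ has a permutation $G$-basis $P$ of line bundles, with orbit representatives $S_1,\dots,S_t$. Put $V=\bigoplus_i\pi_*S_i$ and $B=\prod_i\End(\pi_*S_i)$. Then $u=[V]\colon X\to B$ is an isomorphism in $\C$.
\end{thm}
\begin{proof}
Regard $P$ as a basis of $\Lambda(X)$. Conjugate line bundles have the same degree with respect to an ample divisor on $X$, so a nonzero map between them is an isomorphism. Hence
\[
V_{k^s}=\bigoplus_{S\in P}S\otimes W_S,\qquad B_{k^s}=\prod_{S\in P}\End(W_S)
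\]
for some nonzero vector spaces $W_S$. In particular $B$ is separable.

Let $v=[V^\vee]\colon B\to X$. The maps $\Lambda(u^{\op})$ and $\Lambda(v)$ take the bases of simple modules to the bases $\{S\}_{S\in P}$ and $\{S^\vee\}_{S\in P}$ of $\Lambda(X)$. By the first part of Lemma \ref{ch}, $u^{\op}$ and $v$ become isomorphisms over $k^s$, and hence so does $u$. By the second part, $uv$ and $vu$ are invertible over $k$. So $u$ is an isomorphism.
\end{proof}

\end{document}
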